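\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\De}{\mathrm d}
\newcommand{\rmP}{\mathrm P}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\rmR}{\mathrm R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\frm}{\mathfrak m}

\begin{document}

\title[A short proof of the kinetic turnpike estimates]{A short proof of the entropic turnpike estimates for the kinetic Schr\"odinger problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the turnpike estimates of Chiarini, Conforti, Greco and Ren for Schr\"odinger bridges over the Langevin dynamics. The Fisher information at an intermediate time is bounded by the entropic cost in one step, through a reverse logarithmic Sobolev inequality for the conditional law of the two endpoints. The proof uses no Schr\"odinger potentials, heat kernel bounds or approximation of the marginals. It keeps the original exponential rate and gives dimension-free constants. A further iteration shows that the estimates hold, with some positive rate, for every friction and every smooth potential with bounded Hessian whose Gibbs measure satisfies a logarithmic Sobolev inequality.
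\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Schr\"odinger \cite{Sch} asked how a large population of independent particles most probably moves between two observed distributions. By Sanov's theorem, the answer minimises a relative entropy on path space; see \cite{Leo}. In the kinetic version of the question, the state $Z=(X,V)\in\R^{2d}$ of each particle follows the Langevin dynamics
\begin{equation}\label{langevin}
\De X_t=V_t\,\De t,\qquad \De V_t=-\nabla U(X_t)\,\De t-\gamma V_t\,\De t+\sqrt{2\gamma}\,\De B_t,
\end{equation}
with friction $\gamma>0$ and invariant probability measure $\frm=\frm_X\otimes\frm_V\propto e^{-U(x)-|v|^2/2}\,\De x\,\De v$.

\subsection*{Turnpike property for Schr\"odinger bridges}
When the observations are far apart in time, the optimal evolution, called the Schr\"odinger bridge, should stay close to $\frm$ except near the two ends. For overdamped dynamics this turnpike property is studied in \cite{Con,CCG}, and for mean field dynamics in \cite{BCGL}. For \eqref{langevin}, where the noise acts on the velocity only, it was proved by Chiarini, Conforti, Greco and Ren \cite{CCGR}. Theirs is the only proof we know. It factorises the optimal density as $fg$ and shows that two corrector functionals, built from $\nabla\log f$ and $\nabla\log g$, decay in opposite directions of time. The boundary values of the correctors are controlled by a regularisation estimate and an absorption argument. Two approximation schemes then remove the auxiliary assumptions on the marginals. We show that these steps can be bypassed.

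\subsection*{Organisation}
The rest of this section contains the statements and a comparison with earlier work. Section~\ref{sec:prelim} proves four lemmas, from which Section~\ref{sec:proofs} deduces the main theorem and the asymptotics of the cost. Section~\ref{sec:general} removes the contraction assumption and is not used elsewhere.

\subsection{The kinetic Schr\"odinger problems}
Let $\rmR$ be the law on $C([0,T];\R^{2d})$ of the stationary solution of \eqref{langevin}, and let $\cH$ denote relative entropy. One may prescribe either the positions or the full states at times $0$ and $T$:
\begin{align}
\cC_T(\mu,\nu)&:=\inf\{\cH(\rmP|\rmR):\ X_0\sim\mu,\ X_T\sim\nu\text{ under }\rmP\},\tag{KSP}\label{KSP}\\
\cC^F_T(\bar\mu,\bar\nu)&:=\inf\{\cH(\rmP|\rmR):\ Z_0\sim\bar\mu,\ Z_T\sim\bar\nu\text{ under }\rmP\}.\tag{KFSP}\label{KFSP}
\end{align}
We treat both problems together. We write $\cC_T$ for the value of either one and put, respectively,
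\[
\cS:=\cH(\mu|\frm_X)+\cH(\nu|\frm_X)\qquad\text{or}\qquad \cS:=\cH(\bar\mu|\frm)+\cH(\bar\nu|\frm).
\]
The only hypothesis on the marginals is $\cS<\infty$, and it is in force throughout. The minimiser $\rmP^T$ exists and is unique (Proposition~\ref{prop:fisher}), and $\mu^T_t$ denotes the law of $Z_t$ under it. The Fisher information of $q=u\,\frm$ is
\[
\cI(q):=4\int|\nabla\sqrt u|^2\,\De\frm=\int|\nabla\log u|^2\,\De q
\]
if $\sqrt u\in H^1(\frm)$, and $+\infty$ otherwise.

\subsubsection*{Assumptions}
The potential $U$ is always smooth. The hypothesis of \cite{CCGR} is that, for some $0<\alpha<\beta$,
\begin{equation}\label{Q}\tag{Q}
\alpha\,\mathrm{Id}\le\nabla^2U\le\beta\,\mathrm{Id}\qquad\text{and}\qquad\sqrt\beta-\sqrt\alpha\le\gamma,
\end{equation}
together with bounds on higher derivatives, which we do not need. We work with the following two properties.
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
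\item\label{A1} There are $\beta,\ell>0$ such that $\|\nabla^2U\|_{\mathrm{op}}\le\beta$ and $2\ell\,\cH(q|\frm)\le\cI(q)$ for all $q$.
\item\label{A2} There are $A,\kappa>0$ such that solutions $Z,Z'$ of \eqref{langevin} started at $z,z'$ and driven by the same Brownian motion satisfy $|Z_r-Z'_r|\le Ae^{-\kappa r}|z-z'|$ for all $r\ge0$.
\end{enumerate}
Condition \eqref{Q} implies \ref{A1}. It also implies \ref{A2} when $\sqrt\beta-\sqrt\alpha<\gamma$; see Section~\ref{sec:assumptions}. Constants $C$ may change from line to line. They depend only on $\gamma$ and on the constants in the assumptions in force, and not otherwise on $d$.

\subsection{Long-time behaviour of the bridges and of the costs}

\begin{theorem}[Entropic turnpike]\label{thm:turnpike}
Assume \ref{A1} and \ref{A2}. For both problems, all $T>0$, $0<\delta\le1$ and $t\in[\delta,T-\delta]$,
\begin{equation}\label{eq:turnpike}
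2\ell\,\cH(\mu^T_t|\frm)\le\cI(\mu^T_t)\le C\,\delta^{-3}e^{-2\kappa[t\wedge(T-t)]}\,\cC_T .
\end{equation}
If $T\ge1$, the same bound holds with $\cS$ in place of $\cC_T$.
\end{theorem}

\begin{theorem}[Convergence of the cost]\label{thm:cost}
Assume \ref{A1} and \ref{A2}. For both problems and all $T\ge1$,
\[
|\cC_T-\cS|\le Ce^{-\kappa T}\cS .
\]
\end{theorem}

\begin{theorem}[Arbitrary friction]\label{thm:general}
Assume only \ref{A1}. Then the conclusions of Theorems~\ref{thm:turnpike} and~\ref{thm:cost} hold for some $\kappa>0$ and $C$ depending only on $\beta,\gamma,\ell$.
\end{theorem}

\begin{remark}
These statements contain the turnpike theorems \cite[Theorems 1.6 and 1.7]{CCGR} and the quantitative parts of \cite[Theorems 1.3 and 1.5]{CCGR}. Those results require $T>\kappa^{-1}\log C+2\delta$, which forces $T>1$ once $C\ge e^{\kappa}$. Their rate $\kappa$ is defined by the matrix inequality \eqref{eq:matrix} below, and the same $\kappa$ is admissible in \ref{A2}. In the limiting case $\sqrt\beta-\sqrt\alpha=\gamma$ of \eqref{Q}, that inequality may have no solution with $\kappa>0$ (Remark~\ref{rem:limit}), and Theorem~\ref{thm:general} supplies a positive rate. We do not revisit the other results of \cite{CCGR}.
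\end{remark}

\paragraph{\bf Proof strategy}
The density of $\rmP^T$ is a function $\rho(Z_0,Z_T)$ of the endpoints. Hence the density of $\mu^T_t$ at $z$ is the average of $\rho$ against $K_z$, the law under $\rmR$ of $(Z_0,Z_T)$ given $Z_t=z$. By the Markov property $K_z$ is a product of two transition probabilities, and both depend exponentially little on $z$. A reverse logarithmic Sobolev inequality for $K$ turns this into \eqref{eq:turnpike}. What factorises in this argument is the reference kernel, so nothing about $\rho$ is needed beyond finite entropy. The cost is bounded with an explicit competitor that passes through $\frm$ at time $T/2$.

The tools have known sources, although we prove the forms we use. Harnack inequalities for \eqref{langevin} go back to Guillin and Wang \cite{GW}; they are combined with contraction by Wang \cite{Wang} and by Altschuler, Chewi and Zhang \cite{ACZ}. Lemma~\ref{lem:coupling} is a result of this type, proved by the method of coupling by change of measure. Lemma~\ref{lem:reverse} is one direction of the equivalence between such inequalities and reverse logarithmic Sobolev inequalities, for which see Baudoin and Eldredge \cite{BE}; a statistical counterpart is due to Barnes and \"Ozg\"ur \cite{BO}. The closest predecessors of Proposition~\ref{prop:fisher} are \cite[Proposition 3.4]{CCGR}, which applies the estimate of \cite{GW} to $f$ and $g$ separately and has no decay in time, and the overdamped corrector estimates of \cite{CCGT}. The new step is to apply the inequality to the joint law of the endpoints over the whole horizon. The iteration in Section~\ref{sec:general} follows the scheme of Esteve-Yag\"ue, Geshkovski, Pighin and Zuazua \cite{EGPZ} in deterministic control. For convex $U$, Li and Lu \cite{LL} bound the time-averaged entropy of controlled kinetic paths by a different method. They obtain the sharp hypocoercive time scale, which we do not attempt.

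\section{Preliminaries}\label{sec:prelim}

We use the standard properties of relative entropy: the chain rule, data processing, strict convexity, weak compactness of sublevel sets, and the inequality $\int f\,\De q\le\cH(q|p)+\log\int e^f\De p$; see \cite{DE}. We also use physical reversibility \cite[Section 2.2]{LRS}: with $S(x,v):=(x,-v)$, the process $(SZ_{T-t})_{t\in[0,T]}$ has law $\rmR$ under $\rmR$.

\subsection{On the assumptions}\label{sec:assumptions}
By the Bakry--\'Emery criterion \cite[Corollary 5.7.2]{BGL}, $\nabla^2U\ge\alpha\,\mathrm{Id}$ gives the logarithmic Sobolev inequality in \ref{A1} with $\ell=\alpha\wedge1$. By the Otto--Villani theorem \cite{OV}, \ref{A1} implies
\begin{equation}\label{eq:T2}
\cW_2(q,\frm)^2\le\tfrac2\ell\,\cH(q|\frm)\qquad\text{for all }q .
\end{equation}
The next lemma is known \cite{Bau,Mon}. Let $J(x)$ be the Jacobian of the drift of \eqref{langevin}, so that $J(x)(y,w)=(w,-\nabla^2U(x)y-\gamma w)$.

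\begin{lemma}\label{lem:contraction}
Suppose that a symmetric positive definite matrix $M$ and $\kappa>0$ satisfy
\begin{equation}\label{eq:matrix}
\xi\cdot MJ(x)\xi\le-\kappa\,\xi\cdot M\xi\qquad\text{for all }x,\xi .
\end{equation}
Then \ref{A2} holds with this $\kappa$, and with $A^2$ the condition number of $M$. If \eqref{Q} holds and $\sqrt\beta-\sqrt\alpha<\gamma$, there is such a pair for which $A$ and $\kappa$ depend only on $\alpha,\beta,\gamma$.
\end{lemma}

\begin{proof}
The difference $\xi=Z'-Z$ solves $\dot\xi=\bar J\xi$, where $\bar J$ is the average of $J$ over the segment $[X,X']$. The first claim follows by differentiating $\xi\cdot M\xi$. For the second, write $\xi=(y,w)$ and $G=\nabla^2U(x)$, and take $\xi\cdot M\xi:=|w+\frac\gamma2y|^2+(\frac{\gamma^2}4+\sqrt{\alpha\beta})|y|^2$. Then
\[
2\,\xi\cdot MJ(x)\xi=-\gamma\bigl(|w|^2+y\cdot Gy\bigr)-2\,w\cdot(G-\sqrt{\alpha\beta})y .
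\]
Each eigenvalue $\lambda\in[\alpha,\beta]$ of $G$ satisfies $|\lambda-\sqrt{\alpha\beta}|\le(\sqrt\beta-\sqrt\alpha)\sqrt\lambda$. So the right-hand side is at most $-(\gamma-\sqrt\beta+\sqrt\alpha)(|w|^2+\alpha|y|^2)$.
\end{proof}

\subsection{Dependence on the starting point}
Call a Markov kernel $K=(K_z)_{z\in\R^{2d}}$ \emph{$c$-regular} if the measures $K_z$ are mutually equivalent and
\begin{equation}\label{eq:regular}
\log\int\Bigl(\frac{\De K_z}{\De K_{z'}}\Bigr)^{\lambda}\De K_z\le\lambda(1+\lambda)\,c\,|z-z'|^2\qquad\text{for all }z,z'\text{ and }\lambda>0 .
\end{equation}
If $K$ is $c$-regular and $K'$ is $c'$-regular, then $K_z\otimes K'_z$ is $(c+c')$-regular, by Fubini's theorem. Applying Jensen's inequality in \eqref{eq:regular} and letting $\lambda\downarrow0$ gives
\begin{equation}\label{eq:KL}
\cH(K_z|K_{z'})\le c\,|z-z'|^2 .
\end{equation}
Let $P_s$ be the transition kernel of \eqref{langevin}. By reversibility, the law under $\rmR$ of $Z_{t-s}$ given $Z_t=z$ is $P^*_s(z,\cdot):=S_\#P_s(Sz,\cdot)$.

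\begin{lemma}\label{lem:coupling}
Under \ref{A1} and \ref{A2}, the kernels $P_s$ and $P_s^*$ are $c(s)$-regular for all $s>0$, where
\[
c(s):=C\,(s\wedge1)^{-3}e^{-2\kappa s}.
\]
\end{lemma}

\begin{proof}
Since $S$ is an isometry, it suffices to treat $P_s$. Let $Z,Z'$ be as in \ref{A2} and put $D:=X'-X$, so that $\ddot D+\gamma\dot D=\nabla U(X)-\nabla U(X')$. Let $\tau:=s\wedge1$ and $\Lambda:=[s-\tau,s]$. By \ref{A2},
\begin{equation}\label{eq:window}
|D|+|\dot D|\le Ce^{-\kappa s}|z-z'|\qquad\text{on }\Lambda .
\end{equation}
Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ to the left of $\Lambda$ and to $0$ to its right, with $|\dot\chi|+|\ddot\chi|\le C\tau^{-2}$, and set
\[
Y:=X+\chi D .
\]
The process $(Y,\dot Y)$ starts at $z'$ and equals $Z_s$ at time $s$. It solves \eqref{langevin} with $\De B$ replaced by $\De B+\theta\,\De r$, where
\[
\sqrt{2\gamma}\,\theta=(\ddot\chi+\gamma\dot\chi)D+2\dot\chi\dot D+\bigl[\nabla U(Y)-(1-\chi)\nabla U(X)-\chi\nabla U(X')\bigr].
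\]
The bracket has norm at most $2\beta\chi(1-\chi)|D|$. Thus $\theta$ vanishes off $\Lambda$, and $|\theta|\le C\tau^{-2}e^{-\kappa s}|z-z'|$ on $\Lambda$. Hence $N:=\int_0^s\theta\cdot\De B$ satisfies $\frac12\langle N\rangle\le c(s)|z-z'|^2$ almost surely.

By Girsanov's theorem, after weighting the underlying probability by $L:=e^{-N-\langle N\rangle/2}$, the variable $Z_s=(Y_s,\dot Y_s)$ has law $P_s(z',\cdot)$. So the density of $P_s(z',\cdot)$ with respect to $P_s(z,\cdot)$, evaluated at $Z_s$, is $\E[L|Z_s]>0$. By Jensen's inequality, the integral in \eqref{eq:regular} is at most
\[
\E\,L^{-\lambda}=\E\Bigl[e^{\lambda N-\lambda^2\langle N\rangle/2}\,e^{\lambda(1+\lambda)\langle N\rangle/2}\Bigr]\le e^{\lambda(1+\lambda)c(s)|z-z'|^2}.\qedhere
\]
\end{proof}

\subsection{Two entropy inequalities}
We write $K\rho(z):=\int\rho\,\De K_z$ and $\frm K:=\int K_z\,\frm(\De z)$.

\begin{lemma}[Reverse logarithmic Sobolev inequality]\label{lem:reverse}
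Let $K$ be $c$-regular, let $\pi=\rho\,\frm K$ be a probability measure with $\cH(\pi|\frm K)<\infty$, and let $q:=(K\rho)\,\frm$. Then
\[
\cI(q)\le4c\,\bigl[\cH(\pi|\frm K)-\cH(q|\frm)\bigr].
\]
\end{lemma}

\begin{proof}
First let $\rho$ be any function with $1/n\le\rho\le n$. Put $u:=K\rho$, $Q_z:=\rho K_z/u(z)$ and $\eta(z):=\cH(Q_z|K_z)\le2\log n$. Jensen's inequality, the entropy inequality and \eqref{eq:regular} give, for every $\lambda>0$,
\[
\log\frac{u(z)}{u(z')}=-\log\int\frac{\De K_{z'}}{\De K_z}\,\De Q_z\le\int\log\frac{\De K_z}{\De K_{z'}}\,\De Q_z\le\frac{\eta(z)}\lambda+(1+\lambda)\,c\,|z-z'|^2 .
\]
Optimising in $\lambda$, we find
\[
\log u(z)-\log u(z')\le2\sqrt{c\,\eta(z)}\,|z-z'|+c\,|z-z'|^2 .
\]
Hence $\log u$ is locally Lipschitz and $|\nabla\log u|^2\le4c\,\eta$ almost everywhere. Since $u\eta=K(\rho\log\rho)-u\log u$, we obtain
\begin{equation}\label{eq:bounded}
\int|\nabla\sqrt u|^2\,\De\frm\le c\,\Bigl[\int\rho\log\rho\,\De(\frm K)-\int u\log u\,\De\frm\Bigr].
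\end{equation}
For $\rho$ as in the statement, apply \eqref{eq:bounded} to $\rho_n:=(\rho\wedge n)\vee\frac1n$. By dominated convergence, $K\rho_n\to K\rho$ almost everywhere and in $L^1(\frm)$, and $\int\rho_n\log\rho_n\,\De(\frm K)\to\cH(\pi|\frm K)$. We conclude by Fatou's lemma for the last integral and by lower semicontinuity in $L^2(\frm)$ of the first.\footnote{The function $K(\rho\wedge1)\le K\rho$ is positive, and it is continuous by \eqref{eq:KL} and Pinsker's inequality. So $\log K\rho\in H^1_{\mathrm{loc}}$, and both expressions for $\cI(q)$ have their literal meaning.}
\end{proof}

For a law $\rmP$ of paths defined at least on $[a,b]$, let $\cH_{a,b}(\rmP)$ be the entropy of its restriction to $[a,b]$ relative to that of $\rmR$. The following fact is classical; compare \cite{Leo}.

\begin{lemma}[Gluing]\label{lem:gluing}
Let $\rmP^-$ and $\rmP^+$ be laws of finite entropy on $[a,t]$ and $[t,b]$ with the same marginal $q$ at time $t$. Every law $\rmP$ on $[a,b]$ with these restrictions satisfies
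\[
\cH_{a,b}(\rmP)\ge\cH_{a,t}(\rmP^-)+\cH_{t,b}(\rmP^+)-\cH(q|\frm).
\]
Equality holds for the \emph{gluing} of $\rmP^-$ and $\rmP^+$, under which past and future are conditionally independent given $Z_t$.
\end{lemma}

\begin{proof}
Given $Z_t$, the past and the future are independent under $\rmR$. The entropy relative to a product measure is at least the sum of the entropies of the two marginals, with equality for products. Apply this to the conditional laws given $Z_t$, and use the chain rule on each of the three intervals.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

In this section we assume \ref{A1} and \ref{A2}, and $c(\cdot)$ is the function of Lemma~\ref{lem:coupling}. Let $\rmR_{0,s}$ be the law of $(Z_0,Z_s)$ under $\rmR$.

\subsection{An entropic Talagrand inequality}

\begin{prop}\label{prop:talagrand}
For both problems and all $T>0$, we have $\cC_T\le\bigl(1+\tfrac2\ell\,c(T/2)\bigr)\cS$.
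\end{prop}

\begin{proof}
Since $\cC_T(\mu,\nu)\le\cC^F_T(\mu\otimes\frm_V,\nu\otimes\frm_V)$, it suffices to treat \eqref{KFSP}. Put $s:=T/2$, let $\bar\mu(\De z)\,\sigma_z(\De z')$ be a $\cW_2$-optimal coupling of $\bar\mu$ and $\frm$, and set
\[
\pi(\De z,\De y):=\bar\mu(\De z)\int P_s(z',\De y)\,\sigma_z(\De z').
\]
The marginals of $\pi$ are $\bar\mu$ and $\frm P_s=\frm$. By the chain rule, convexity, \eqref{eq:KL} and \eqref{eq:T2},
\[
\cH(\pi|\rmR_{0,s})\le\cH(\bar\mu|\frm)+c(s)\,\cW_2(\bar\mu,\frm)^2\le\bigl(1+\tfrac2\ell c(s)\bigr)\cH(\bar\mu|\frm).
\]
Weighting $\rmR$ by $\frac{\De\pi}{\De\rmR_{0,s}}(Z_0,Z_s)$ gives a path law on $[0,s]$ from $\bar\mu$ to $\frm$ with the same entropy as $\pi$. Repeating the construction for $S_\#\bar\nu$ and reversing it gives a path law on $[s,T]$ from $\frm$ to $\bar\nu$, with entropy at most $(1+\frac2\ell c(s))\cH(\bar\nu|\frm)$. Glue the two and apply Lemma~\ref{lem:gluing}.
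\end{proof}

\subsection{The Fisher information bound and proof of Theorems~\ref{thm:turnpike} and~\ref{thm:cost}}

\begin{prop}\label{prop:fisher}
Each problem has a unique minimiser $\rmP^T$, and for $0<t<T$,
\[
\cI(\mu^T_t)\le4\bigl[c(t)+c(T-t)\bigr]\bigl[\cC_T-\cH(\mu^T_t|\frm)\bigr].
\]
\end{prop}

\begin{proof}
The admissible set is convex and weakly closed, and $\cC_T<\infty$ by Proposition~\ref{prop:talagrand}. So there is a unique minimiser. Replacing $\De\rmP^T/\De\rmR$ by its conditional expectation given $(Z_0,Z_T)$ preserves the constraints and does not increase the entropy. Therefore $\De\rmP^T/\De\rmR=\rho(Z_0,Z_T)$ for a Borel function $\rho\ge0$, and $\cC_T=\cH(\rho\,\rmR_{0,T}|\rmR_{0,T})$.

By the Markov property, the law of $(Z_0,Z_T)$ given $Z_t=z$ under $\rmR$ is
\[
K_z:=P^*_t(z,\cdot)\otimes P_{T-t}(z,\cdot).
\]
Thus $\frm K=\rmR_{0,T}$ and $\mu^T_t=(K\rho)\,\frm$. By Lemma~\ref{lem:coupling}, $K$ is $(c(t)+c(T-t))$-regular, and Lemma~\ref{lem:reverse} gives the claim.
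\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turnpike}]
For $t\in[\delta,T-\delta]$ we have $c(t)+c(T-t)\le C\delta^{-3}e^{-2\kappa[t\wedge(T-t)]}$. So \eqref{eq:turnpike} follows from Proposition~\ref{prop:fisher} and \ref{A1}. For $T\ge1$, Proposition~\ref{prop:talagrand} gives $\cC_T\le C\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The upper bound on $\cC_T$ is Proposition~\ref{prop:talagrand}. For the lower bound, use Lemma~\ref{lem:gluing}, data processing, and Theorem~\ref{thm:turnpike} with $\delta=1/2$:
\begin{equation}\label{eq:lower}
\cC_T\ge\cH_{0,T/2}(\rmP^T)+\cH_{T/2,T}(\rmP^T)-\cH(\mu^T_{T/2}|\frm)\ge\cS-Ce^{-\kappa T}\cS .\qedhere
\end{equation}
\end{proof}

\section{From contraction to arbitrary friction}\label{sec:general}

We first explain why the limiting case of \eqref{Q} needs a separate argument.

\begin{remark}\label{rem:limit}
Let $d=1$ and $\gamma=\sqrt\beta-\sqrt\alpha$, and suppose that $U''$ takes both values $\alpha$ and $\beta$. Call the corresponding Jacobians $J_\alpha$ and $J_\beta$. The matrix $J_\alpha J_\beta$ has trace $-2\sqrt{\alpha\beta}$ and determinant $\alpha\beta$, so $J_\alpha J_\beta\,\xi=-\sqrt{\alpha\beta}\,\xi$ for some $\xi\ne0$. For $\zeta:=J_\beta\xi$ and any symmetric $M$,
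\[
\zeta\cdot MJ_\alpha\zeta=-\sqrt{\alpha\beta}\;\xi\cdot MJ_\beta\xi .
\]
The two quadratic forms cannot both be negative, so \eqref{eq:matrix} fails for every $\kappa>0$. This is the obstruction of Shorten and Narendra \cite{SN}. It shows that the assertion of \eqref{eq:matrix} in \cite[Proposition 2.2]{CCGR} requires $\sqrt\beta-\sqrt\alpha<\gamma$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assumption \ref{A2} was used only to obtain \eqref{eq:window}. If we take $\Lambda=[0,\tau]$ instead, Gr\"onwall's lemma gives \eqref{eq:window} with $\kappa=0$. Hence Lemma~\ref{lem:coupling} and Propositions~\ref{prop:talagrand} and~\ref{prop:fisher} hold under \ref{A1} with $c(s)=C(s\wedge1)^{-3}$. Write
\[
E(a,b):=\cH_{a,b}(\rmP^T),\qquad h(t):=\cH(\mu^T_t|\frm).
\]
By data processing, $E(a,b)$ increases with the interval $[a,b]$.

\smallskip
\emph{Step 1: restriction to subintervals.} Let $\rmQ$ be a law of finite entropy on $[a,b]$ from $\mu^T_a$ to $\mu^T_b$. Gluing it to the restrictions of $\rmP^T$ to $[0,a]$ and $[b,T]$ gives an admissible law. By Lemma~\ref{lem:gluing}, the entropy of this law is at most $\cC_T-E(a,b)+\cH_{a,b}(\rmQ)$. So $\cH_{a,b}(\rmQ)\ge E(a,b)$, that is, the restriction of $\rmP^T$ to $[a,b]$ solves \eqref{KFSP} between its own marginals. Lemma~\ref{lem:gluing} and the two propositions, applied to such restrictions, now give
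\begin{align}
E(a,b)&=E(a,t)+E(t,b)-h(t)&&\text{for }a\le t\le b,\label{eq:add}\\
E(a,b)&\le C\,[h(a)+h(b)]&&\text{for }b-a\ge1,\label{eq:tal}\\
2\ell\,h(t)\le\cI(\mu^T_t)&\le C\delta^{-3}\,[E(t-\delta,t+\delta)-h(t)]&&\text{for }\delta\le1,\ t\in[\delta,T-\delta].\label{eq:local}
\end{align}

\emph{Step 2: halving the cost.} Let $n\ge1$ be an integer and $b-a\ge2n+1$. By \eqref{eq:add},
\[
\sum_{j=1}^n\bigl[E(a+j-1,a+j+1)-h(a+j)\bigr]=E(a,a+n)-h(a+n)+E(a+1,a+n+1)-h(a+1),
\]
which is at most $2E(a,b)$. So \eqref{eq:local} with $\delta=1$ gives $\sum_{j=1}^nh(a+j)\le CE(a,b)$. In the same way, $\sum_{j=1}^nh(b-j)\le CE(a,b)$. By monotonicity and \eqref{eq:tal},
\[
n\,E(a+n,b-n)\le\sum_{j=1}^nE(a+j,b-j)\le C_1E(a,b),
\]
with $C_1$ independent of $n$. Fix $n:=\lceil2C_1\rceil$. Iterating, we get
\[
E(kn,T-kn)\le2^{-k}\cC_T\qquad\text{for }k=0\text{ and whenever }T-2kn\ge1 .
\]

\emph{Step 3: the turnpike.} Given $t\in[\delta,T-\delta]$, put $r:=t\wedge(T-t)$ and $k:=\lfloor(r-1)_+/n\rfloor$. Then Step 2 applies to $k$, we have $k\ge r/n-2$, and $[t-\delta,t+\delta]\subset[kn,T-kn]$. By \eqref{eq:local},
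\[
\cI(\mu^T_t)\le C\delta^{-3}\,2^{-r/n}\,\cC_T .
\]
This is \eqref{eq:turnpike} with $2\kappa=(\log2)/n$. For $T\ge1$ we still have $\cC_T\le C\cS$ by Proposition~\ref{prop:talagrand}.

\smallskip
\emph{Step 4: the cost.} The lower bound \eqref{eq:lower} is unchanged. For the upper bound we may again consider \eqref{KFSP} only. Since $\cC_T\le C\cS$, we may also assume $T\ge3$. Put $s:=(T-1)/2$ and
\[
\rmP^-:=\tfrac{\De\bar\mu}{\De\frm}(Z_0)\,\rmR,\qquad\rmP^+:=\tfrac{\De\bar\nu}{\De\frm}(Z_T)\,\rmR .
\]
These laws have entropies $\cH(\bar\mu|\frm)$ and $\cH(\bar\nu|\frm)$. By data processing, each solves \eqref{KFSP} between its own end marginals. Let $q^-$ be the marginal of $\rmP^-$ at time $s$, and $q^+$ that of $\rmP^+$ at time $s+1$. Step 3 gives $\cH(q^\pm|\frm)\le Ce^{-\kappa T}\cS$. Now glue $\rmP^-$ on $[0,s]$, the bridge from $q^-$ to $q^+$ on $[s,s+1]$, and $\rmP^+$ on $[s+1,T]$. By Lemma~\ref{lem:gluing} and Proposition~\ref{prop:talagrand},
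\[
\cC_T\le\cS+\cC^F_1(q^-,q^+)\le\cS+Ce^{-\kappa T}\cS .\qedhere
\]
\end{proof}

\end{document}
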